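# PULSES AND THEIR TIMING MAP AT ARBITRARY DISPERSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The timing map of Balmforth, Ierley and Spiegel describes pulse trains of the equation $\dddot x+\mu\ddot x+\dot x-cx+x^2=0$. It rests on a homoclinic orbit found numerically, and its derivation fails as $\mu\to0$. We prove, without computer assistance or a small parameter, that a single-humped homoclinic orbit exists for every $\mu\ge0$. For $0\le\mu\le2$ this gives the timing map at large spacings, with no unverified hypothesis and with errors uniform along the train. For $0\le\mu\le1/\sqrt6$ the orbit satisfies Shil'nikov's inequality. In that range the equation has strange attractors for a set of $c$ of positive measure if $\mu>0$, and the spacings obey the area-preserving Hénon map asymptotically if $\mu=0$.

**Key words.** Homoclinic orbits, solitary waves, shooting, timing maps, chaos.

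**AMS(MOS) subject classifications.** 34C37, 35C07, 37C29, 37D45.

**1. Introduction.** To describe a train of pulses one needs a single pulse and a rule that says when the next one arrives. We consider both for the oscillator
$$\dddot x+\mu\ddot x+\dot x-cx+x^2=0,\tag{1.1}$$
which appears near a triple instability [1]. It also governs the traveling waves $U=x(X-c\tau)$ of Benney's equation [4],
$$U_\tau+(U^2)_X+U_{XX}+\mu U_{XXX}+U_{XXXX}=0.\tag{1.2}$$
The dispersion $\mu$ takes (1.2) from the Kuramoto–Sivashinsky equation at $\mu=0$ to the Korteweg–de Vries limit as $\mu\to\infty$.

Balmforth, Ierley and Spiegel [2] superposed copies of a homoclinic orbit of (1.1) and derived a *timing map* between consecutive spacings. Their expansion is formal. It is ordered for $\delta\simeq1$, where $\delta$ is the ratio of the decay rate of a pulse to its growth rate, and it does not recover area preservation at $\mu=0$. Rigorous local theories are available [8], [11], [15], but they assume that the pulse exists and, usually, that it breaks transversally as $c$ varies.

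Computations show a pulse at each dispersion [2], [6], but the existence proofs known to us cover only special values. Ogawa [13] treated sufficiently large $\mu$, and there is a closed form at $\mu=4$ [10]. Wilczak [18] gave a computer-assisted proof at $\mu=0$. Ibáñez and Rodríguez [9] found homoclinic orbits in an unquantified neighborhood of a heteroclinic cycle at $\mu=0$ (see also [3]).

We call a solution a *principal pulse* if it tends to zero as $t\to\pm\infty$, rises monotonically to a maximum above $c$, falls monotonically to zero, and afterwards stays below $2c/3$. The fall may take infinite time. Our main result is this.

*For every $\mu\ge0$, equation (1.1) has a principal pulse at some speed*
$$c_0>\max\{\mu,\ (2/3)^{3/2}\}.\tag{1.3}$$

Section 2 introduces the functions used in the proof. Sections 3 and 4 estimate the hump and the tail, and section 5 completes the proof by shooting. Section 6 derives the timing map without a transversality assumption. Section 7 treats invariant sets and the incompressible limit, and section 8 says what remains open. Two details are deferred to appendices.

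**2. Orbits and pulses.**

**2.1 The unstable orbit.** With $x(t)=c\,u(c^{1/3}t)$, equation (1.1) becomes
$$u'''+au''+bu'=g(u)\equiv u-u^2,\qquad a=\mu c^{-1/3},\quad b=c^{-2/3}.\tag{2.1}$$
Until section 6, $t$ is the rescaled time. We write $G=u^2/2-u^3/3$ and work in the parameter region
$$\mathcal R=\{a\ge0,\ \ 0\le b\le3/2,\ \ ab\le1\}.$$

The origin has one unstable eigenvalue $\gamma$, where $\gamma^3+a\gamma^2+b\gamma=1$. The other two are the roots of $s^2+(a+\gamma)s+1/\gamma$. We denote by $\gamma_0$ the value of $\gamma$ at $a=0$, so that
$$\gamma\le\gamma_0\le1,\qquad b=1/\gamma_0-\gamma_0^2.\tag{2.2}$$
From now on $u$ is the solution with $u\sim e^{\gamma t}$ as $t\to-\infty$, and $p=|u'|$ is its speed.

We say that $u$ begins with an *arch* if it rises with $u'>0$ to a maximum $M>1$ and then falls with $u'<0$ until it reaches zero at a time $t_0\le\infty$. We write $t_1$ for the time at which it falls through $1$, and $w_0$ for the speed at $t_0$. A bounded monotone solution tends to a fixed point, so $t_0=\infty$ means that the orbit is homoclinic and $w_0=0$.

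**2.2 Monotone quantities.** Shooting with the help of monotone functions is a familiar method for this equation at $\mu=0$; see Troy [16]. The functions we need, and their derivatives along orbits, are
$$v=u''+au'+bu,\qquad v'=g,\tag{2.3}$$
$$V=uv-\tfrac12u'^2-\tfrac12bu^2,\qquad V'=u^2(1-u)+au'^2,\tag{2.4}$$
$$W=u'u''+\tfrac12au'^2-G,\qquad W'=u''^2-bu'^2,\tag{2.5}$$
$$y=u''+(a+\gamma)u'+u/\gamma,\qquad y'=\gamma y-u^2.\tag{2.6}$$
Thus $V$ increases while $u\le1$, and it equals $-p^2/2$ at a zero of $u$.

The quantity $e^{-\gamma t}y$ starts positive and strictly decreases. Hence $y$ changes sign at most once, at a time $T\le\infty$. Up to that time $\int e^{-\gamma t}u^2dt$ is bounded, so the solution cannot blow up, and $T$ depends continuously on $(a,b)$. Moreover
$$uy-V=\tfrac12u'^2+\gamma uu'+(1/\gamma-b/2)u^2\ge0,\tag{2.7}$$
so $V(T)\le0$ when $T$ is finite.

The fixed point $u=1$ supplies one more inequality. Since $ab\le1$, the equation $\rho^3-a\rho^2+b\rho=1$ has a root $\rho\ge a$. Put
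$$h=u-1,\qquad\epsilon=\rho-a,\qquad\Omega^2=1/\rho=b+\epsilon\rho\ge b+\epsilon^2.$$
The function $\eta=-(h''-\epsilon h'+\Omega^2h)$ satisfies $\eta'+\rho\eta=h^2$ and is bounded as $t\to-\infty$. It is therefore positive, that is,
$$h''<\epsilon h'-\Omega^2h.\tag{2.8}$$

If $u$ rises above $1$ it must reach a maximum, since otherwise $u''\le v\to-\infty$. By (2.8) the maximum is nondegenerate, and $u$ then falls back through $1$ with $u'<0$ and $u''<0$.

**3. The arch.** Throughout this section $b>0$ and $u$ begins with an arch.

**3.1 The edge $ab=1$.** On this edge $\epsilon=0$ and $\Omega^2=b$. By (2.8), $p^2+bh^2$ is a decreasing function of $u$ on each side of the arch. The rising side gives $M<2$. On both sides, $p$ is smaller at $1+h$ than at $1-h$ for $0<h\le M-1$. Hence $\int_{-\infty}^{t_0}(u-1)u'^2dt<0$.

On the other hand,
$$\mathcal E=\tfrac12(u''+au')^2+\tfrac12bu'^2-gu'-aG$$
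satisfies $\mathcal E'=(2u-1-ab)u'^2$, vanishes at $-\infty$, and is nonnegative at $t_0$. This is a contradiction, so *there is no arch when $ab=1$.*

**3.2 The overshoot.** On the rising side, $p''+ap'+bp=g$. Define
$$\Pi=g/b+\big[(p-g/b)^2+p'^2/b\big]^{1/2}\ \ge p.$$
The derivative of the bracket is $-2(p-g/b)g_t/b-2ap'^2/b$, where $g_t=(1-2u)p$. Hence $\Pi'\le(g_t+|g_t|)/b$. It follows that $\Pi\le1/(2b)$, and that $\Pi$ does not increase once $u\ge1/2$.

Let $P$ be the value of $\Pi$ at $u=1$, and let $k\ge0.27$ be any number such that
$$P\le2k^2b^2.\tag{3.1}$$
Since $P\le1/(2b)$, we also have $P\le k\sqrt b$. Put $H=M-1$, and let $-q_M$ be the value of $u''$ at the maximum. There $\Pi\le P$, which gives
$$q_M^2\le bP^2+2PH(1+H)\le b^2k^2(1+2H)^2.\tag{3.2}$$

For $h\ge0$ on the rising side, (2.8) gives $d(p^2/2)/dh\le\epsilon P-\Omega^2h$. Integration from $h=\epsilon P/\Omega^2$, if that level is reached, yields $H\le P(1+s)/\Omega$, with $s=\epsilon/\Omega$. Now $b\le\Omega^2(1-s^2)$. On $[0,1]$ the maxima of $(1+s)\sqrt{1-s^2}$ and $(1+s)(1-s^2)$ are $3\sqrt3/4$ and $32/27$. Therefore
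$$H\le1.3\,k,\qquad H/\Omega\le2.4\,k^2b.\tag{3.3}$$

At the maximum, $V=bM^2/2-Mq_M$. From there until $t_1$, (2.8) gives $p^2\ge\Omega^2(H^2-h^2)$, so $V$ loses at most
$$\int_0^H\frac{h(1+h)^2\,dh}{\Omega\sqrt{H^2-h^2}}=\frac H\Omega\Big(1+\frac\pi2H+\frac23H^2\Big).$$
With (3.2) and (3.3), we obtain
$$V(t_1)/b\ge\tfrac12-k-2.4k^2+(1-3k-1.2\pi k^2)H+(\tfrac12-2k-1.6k^2)H^2.$$
The coefficients of $H$ and $H^2$ are negative, so we may replace $H$ by $1.3k$. After rounding down,
$$V(t_1)\ge b\,f(k),\qquad f(k)=0.5+0.3k-5.5k^2-8.3k^3-2.8k^4.\tag{3.4}$$

**3.3 The descent.** Between $t_1$ and $t_0$ we have $u''\ge v(t_1)-bu$, and $v(t_1)<b$. Integration in $u$ gives
$$p^2\le2v(t_1)u-bu^2-2V(t_1)\le b-2V(t_1).$$
If $V(t_1)\ge-0.03b$, then (2.4) implies
$$V(t_0)\ge-0.03b+\frac1{12\sqrt{1.06\,b}}>0,$$
which is impossible. Since $f(0.276)>-0.03$, inequality (3.1) must fail for $k=0.276$. Thus every arch satisfies
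$$P>2(0.276)^2b^2.\tag{3.5}$$
Together with $P\le1/(2b)$, this gives $b^3<3.29$. In particular, *there is no arch when $b=3/2$.*

**3.4 The speed at the foot.** Suppose now that $t_0<T$. If $5/4\le b\le3/2$, take $k=\frac12b^{-3/2}$, which satisfies (3.1) and lies between $0.27$ and $0.358$. The ratio $f(k)/k$ decreases, and it exceeds $-1.465$ at $k=0.358$. Hence $w_0^2\le-2V(t_1)\le1.465/\sqrt b$.

For smaller $b$ we use the identity $y+\eta=1/\rho-(\rho+\gamma)w_0$, which holds at $t_0$. Its left side is positive. The function $F(s)=s+b/s-1/s^2$ is increasing and concave on $(0,1/b]$, and takes the values $-a,0,a$ at $\gamma,\gamma_0,\rho$. Therefore $\rho\ge\gamma_0$ and $\rho+\gamma\ge2\gamma_0$, so $w_0<1/(2\gamma_0^2)$. For $b\le5/4$ we have $\gamma_0>0.614$. The two bounds give
$$w_0^2<1.32\quad(5/4\le b\le3/2),\qquad w_0^2<1.76\quad(0<b\le5/4).\tag{3.6}$$

**4. The tail.** In this section we assume that $b>0$, that $u$ begins with an arch, that $t_0<T$, and that $u\le2/3$ on $[t_0,T)$. If $T=\infty$ we also assume that the orbit is homoclinic. We show that $u$ cannot attain the value $2/3$, by working backwards from such a point until we contradict (3.6).

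The two ranges of $b$ are treated together, with the constants of Table 1. The arithmetic is collected in Appendix B.

**Table 1:** Constants for section 4.

| Range | $\bar b$ | $\gamma_0>$ | $\bar v$ | $\alpha$ | $\beta$ | $A_0$ |
|---|---|---|---|---|---|---|
| $5/4\le b\le3/2$ | $3/2$ | 0.553 | 0.211 | 0.60 | 0.030 | 0.56 |
| $0<b\le5/4$ | $5/4$ | 0.614 | 0.139 | 0.61 | 0.115 | 0.65 |

**4.1 Lobes.** On $[t_0,T)$ the function $V$ increases to a nonpositive limit, so it is negative. The zeros of $u$ are then simple, and $uu''<0$ at each critical point. The tail thus consists of *lobes* of alternating sign, each with an outward and an inward half. The speeds at successive zeros decrease.

Consider a lobe entered at speed $w$, in which $z=|u|$ has the maximum $B$. Suppose that $p$ decreases on the outward half. There
$$V\ge-\tfrac12w^2+a\int_0^zp\,dz\ge-\tfrac12w^2+azz'.$$
The inequality $V\ge-\frac12w^2+azz'$ also holds on the inward half, where $z'<0$. On either half,
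$$\frac d{dz}\Big(\frac{p^2}z+bz\Big)=\frac{2(V-azz')}{z^2}\ge-\frac{w^2}{z^2}.$$
Integration from $z$ to $B$ gives $p^2\le(1-z/B)(w^2+bBz)$. For $\phi\ge0$, each half therefore satisfies
$$\int\phi(z)\,dt\ \ge\ \frac1{\sqrt{w^2+\bar bB^2}}\int_0^B\frac{\phi(z)\,dz}{\sqrt{1-z/B}}.\tag{4.1}$$
For $\phi=z,z^2,z^3$, the last integral is $\frac43B^2$, $\frac{16}{15}B^3$, $\frac{32}{35}B^4$.

**4.2 A lobe that reaches $2/3$.** Suppose that $u(t_*)=2/3$, with $t_0<t_*\le T$. Let $w_+$ and $v_+$ be the values of $u'$ and $v$ at the preceding zero. We claim that
$$w_+^2-2v_+z>\alpha+2\beta z\qquad(0\le z\le1).\tag{4.2}$$

If $t_*=T$, then $y=0$ and $u'\ge0$ at $t_*$. From (2.2), (2.6) and (2.7),
$$v(t_*)\le-\tfrac23\gamma_0^2<-0.2,\qquad-2V(t_*)\ge\tfrac49(1/\gamma_0+\gamma_0^2)>0.8.$$
Both $v$ and $V$ increase during the rise, so (4.2) follows.

If $t_*<T$, then $u'=0$ and $u''=-q<0$ at $t_*$. Integrating (2.4) and (2.6) forward to $T$ gives
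$$y(t_*)+\tfrac32V(t_*)\le\int_{t_*}^Tu^2\big[e^{-\gamma(t-t_*)}-\tfrac32(1-u)\big]dt\le\frac{2(1-\log2)}{9\gamma}.$$
For the last step, the bracket is nonpositive unless $u>1/3$, so the integrand is at most $\frac49\max\{e^{-\gamma(t-t_*)}-\frac12,0\}$. The left side equals $2/(3\gamma)+b/3-2q$. Hence $q\ge0.299/\gamma_0+b/6$, and (2.2) gives
$$v(t_*)\le\frac{0.201}{\gamma_0}-\frac{\gamma_0^2}2\le\bar v,\qquad-2V(t_*)\ge\frac{0.1764}{\gamma_0}+\frac29\gamma_0^2\ge0.36.\tag{4.3}$$
The final inequality is that of the arithmetic and geometric means.

To use (4.1) we must check that $u''<0$ throughout the rise. Otherwise let $u=\xi\ge0$ at the last zero of $u''$ before $t_*$. From there on $u''+bu=v-au'$ increases, so $u''\ge b(\xi-u)$ and $p^2\le b[(\frac23-\xi)^2-(u-\xi)^2]$. Since $v\ge0$ at that zero,
$$v(t_*)\ge\frac1{\sqrt b}\int_0^{\pi/2}g\big(\xi+(\tfrac23-\xi)\sin\theta\big)\,d\theta\ge\frac{2/3-\pi/9}{\sqrt{3/2}}>0.25.$$
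Here we used that the integral is concave in $\xi$, with end values $2/3-\pi/9$ and $\pi/9$. This contradicts (4.3).

We may now apply (4.1) with $\phi=ug$ and $\phi=g$. With $R=(w_+^2+4\bar b/9)^{1/2}$, it gives
$$w_+^2\ge0.36+\frac{256}{945R},\qquad-v_+\ge\frac{112}{405R}-\bar v.\tag{4.4}$$
The first inequality forces $w_+^2>\alpha$. The second gives a lower bound for $w_+^2-2v_+z$ that increases with $R$, because $R>1$ and $z\le1$. Evaluating that bound at $w_+^2=\alpha$ proves (4.2).

**4.3 The preceding trough.** Let $A$ be the depth of the negative lobe just before. On its inward half,
$$\frac{dp^2}{dz}\ge-2v-2\bar bz,\qquad v=v_++\int_0^z\frac{s(1+s)}{p(s)}\,ds.$$
By (4.2), for $z\le\min(A,1)$,
$$p^2(z)>\alpha+2\beta z-\bar bz^2-2\int_0^z\frac{(z-s)\,s(1+s)}{p(s)}\,ds.\tag{4.5}$$

We compare $p$ with the function $p_0$ defined by $p_0^2=(1-z/A_0)(\alpha+\bar bA_0z)$. Let $S(z)$ be the right side of (4.5), evaluated with $p_0$, minus $p_0^2$. Then $S$ is concave and $S(0)=0$. Since $2\alpha\ge\bar bA_0$, the ratio $(1+s)/\sqrt{\alpha+\bar bA_0s}$ increases, and so
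$$S(A_0)\ge\alpha+2\beta A_0-\bar bA_0^2-\frac{8A_0^3(1+A_0)}{15\sqrt{\alpha+\bar bA_0^2}}>0.\tag{4.6}$$
Thus $S\ge0$ on $[0,A_0]$. At $z=0$ we have $p>p_0$, and at a first point of equality (4.5) would give $0>S$. Hence $A>A_0$.

On the outward half of this lobe, $u''=y-(a+\gamma)u'-u/\gamma>0$, so the speed decreases and (4.1) applies to both halves. By (2.4), the entry speed $w_-$ satisfies
$$w_-^2\ge w_+^2+2\int(z^2+z^3)\,dt\ge\alpha+\frac{4A_0^3\big(\frac{16}{15}+\frac{32}{35}A_0\big)}{\sqrt{w_-^2+\bar bA_0^2}}.\tag{4.7}$$
We replaced $A$ by $A_0$ because the fraction increases with the depth.

But $w_-\le w_0$. With the bounds (3.6), the right side of (4.7) exceeds $1.42$ in the first range and $1.81$ in the second. Each value contradicts (3.6). Therefore *the tail stays strictly below $2/3$, up to and including the time $T$.*

**5. Homoclinic loci.**

**5.1 Escaping orbits.** Let $\mathcal A$ be the set of points of $\mathcal R$ at which $u$ begins with an arch, $w_0>0$, $T<\infty$, and $u<2/3$ on $[t_0,T]$. The last condition is empty if $T<t_0$. By section 2.2, $\mathcal A$ is open in $\mathcal R$.

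The whole edge $b=0$ lies in $\mathcal A$. There $(e^{at}u'')'=e^{at}g$, so $u$ rises through $1$, turns, and falls through $1$. The function $W$ is positive and increasing. While $0\le u\le1$ on the descent,
$$u'(u''+\tfrac12au')=W+G\ge W(t_1)>0.$$
Thus $u$ can neither turn nor tend to a fixed point. It reaches zero with $u'<0$ and $u''+\frac12au'<0$, and hence with $y<0$.

**5.2 Limits of escaping orbits.** Let points $(a_n,b_n)$ of $\mathcal A$, with solutions $u_n$, converge to a point $(a,b)$ outside $\mathcal A$. Then $b>0$.

We first show that the limit $u$ rises through $1$ with $u'>0$. Otherwise its first ascent ends at a time $t'\le\infty$ and a level $\xi\le1$. There are two cases.

If $t'$ is finite and $u''(t')<0$, then just after $t'$ we have $0<u<1$, $u'<0$ and $V>0$. The same holds for $u_n$ when $n$ is large. But then $V$ stays positive down to the foot of the arch of $u_n$, which is impossible.

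In the other case $u'$ and $u''$ both tend to zero as $t\to t'$, so $\Pi\to2g(\xi)/b$. We then have
$$\xi>\tfrac12,\qquad g(\xi)\le\frac{3b^3}{4\pi^2}<(0.276)^2b^3.\tag{5.1}$$
This is trivial if $t'=\infty$, since $\xi=1$, and is proved in Appendix A otherwise. At a suitable time before $t'$, therefore, $u_n$ lies between $1/2$ and $1$ on its rising side, with $\Pi<2(0.276)^2b_n^2$. Since $\Pi$ does not increase afterwards, this contradicts (3.5).

By section 2.2, $u$ now passes a maximum and falls through $1$ at a time $t_1$. Along a subsequence, the first zeros of the $u_n$ tend to a limit $t_0\le\infty$. For each $u_n$, the function $V$ increases from the downward crossing of $1$ until the later of its times $t_0$ and $T$, where it is nonpositive. In the limit, $V\le0$ between $t_1$ and $\max(t_0,T)$, and $u\le2/3$ on $[t_0,T)$.

On $(t_1,t_0)$ we have $u>0$ and $u'\le0$. A zero of $u'$ there would have $u''=0$ and $V=bu^2/2>0$. Hence $u$ begins with an arch. If $t_0=\infty$, it is a principal pulse.

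If $t_0$ is finite, then $w_0>0$. Otherwise $y(t_0)=u''(t_0)>0$, so $T>t_0$, and $V$ would become positive just after $t_0$. If $T$ were finite as well, section 4 would place $(a,b)$ in $\mathcal A$. So $T=\infty$, and (2.4) gives $\int_{t_0}^\infty u^2dt<\infty$.

By (2.6), $y=Ce^{\gamma t}+o(1)$. The definition of $y$ exhibits $u$ as a damped oscillator forced by $y$, so square integrability requires $C=0$. The orbit therefore tends to the origin, and section 4 shows that its tail stays below $2/3$.

Thus *every boundary point of $\mathcal A$ in $\mathcal R$ carries a principal pulse.* By sections 3.1 and 3.3, the closure of $\mathcal A$ meets neither $ab=1$ nor $b=3/2$.

**5.3 The locus.** At fixed $\mu\ge0$, the parameters follow the curve $a=\mu\sqrt b$. It starts in $\mathcal A$ at $c=\infty$ and reaches one of those two edges at $c=\max\{\mu,(2/3)^{3/2}\}$. Define
$$c_0=\inf\{c:\ (\mu c^{-1/3},c^{-2/3})\in\mathcal A\}.\tag{5.2}$$
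This gives a boundary point of $\mathcal A$, and the main result (1.3) is proved.

The stable eigenvalues are complex when $(a+\gamma)^2<4(\gamma^2+a\gamma+b)$. This holds if $\mu\le2$, and also if $a\le\gamma$. In that case $\delta=(a+\gamma)/(2\gamma)$, and $\delta<1$ is equivalent to $c>2\mu^3+\mu$. At $\mu=1/\sqrt6$ the right side equals $(2/3)^{3/2}$. Hence *the pulse satisfies Shil'nikov's inequality $\delta<1$ for all $0\le\mu\le1/\sqrt6$.*

We can also follow the locus across the regime of [2]. The parameters with $0\le\mu\le\mu_1$ form a topological rectangle, in which the boundary of $\mathcal A$ separates $c=\infty$ from the opposite side. That boundary therefore contains a continuum joining $\mu=0$ to $\mu=\mu_1$. Boundary points with $a\le1$ have $b$ bounded away from zero, by compactness, and so have bounded $\mu$. For large $\mu_1$ the continuum thus ends with $a>1\ge\gamma$. Consequently *every $\delta$ in $[1/2,1]$ is attained by a principal pulse.*

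**6. Pulse dynamics.**

**6.1 The timing map.** We return to the time of (1.1). Fix $\mu\le2$, or any other $\mu$ for which the pulse (5.2) has complex stable eigenvalues. For $c$ near $c_0$, write the eigenvalues as $\gamma$ and $-\sigma\pm i\omega$, so that $2\sigma=\mu+\gamma$.

We quote the standard description of passage near a saddle-focus [7], [8], [14]. For any $r$ there are $C^r$ coordinates $(\zeta,z)\in\mathbb C\times\mathbb R$, also $C^r$ in $c$, in which the local stable and unstable manifolds are $z=0$ and $\zeta=0$. Given small $\zeta_0,z_1$ and large $\tau$, exactly one local orbit goes from $\zeta=\zeta_0$ to $z=z_1$ in time $\tau$. For some fixed $\nu\in(0,\sigma)$ it satisfies
$$\zeta(\tau)=e^{(-\sigma+i\omega)\tau}[\zeta_0+O(e^{-\nu\tau})],\qquad z(0)=e^{-\gamma\tau}[z_1+O(e^{-\nu\tau})].\tag{6.1}$$
The errors obey the same bounds after up to $r$ differentiations in $\zeta_0$, $\tau$ and $c$.

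We time the pulses at the section $z=z_1>0$, which the homoclinic orbit crosses at $\zeta=0$. After a fixed large time, the orbit through a point $\zeta$ of the section is back near the origin, at $(\Xi(\zeta,c),Z(\zeta,c))$. Here $\Xi(0,c_0)\ne0$, and
$$Z=D(c)+\operatorname{Re}(\ell\zeta)+O(|\zeta|^2).$$
We have $\ell\ne0$, because the gradient of $z$ after a fixed time is nonzero and, on the homoclinic orbit, annihilates the direction of flow.

Let $\zeta_k$ be successive crossings, and let $\Delta_k$ be the time from $\zeta_{k-1}$ to $\zeta_k$. After absorbing factors that depend only on $c$ into $\Xi$ and $Z$, (6.1) gives
$$\begin{aligned}\zeta_k&=e^{(-\sigma+i\omega)\Delta_k}[\Xi(\zeta_{k-1},c)+O(e^{-\nu\Delta_k})],\\ Z(\zeta_k,c)&=e^{-\gamma\Delta_{k+1}}[1+O(e^{-\nu\Delta_{k+1}})].\end{aligned}\tag{6.2}$$
Put $Ce^{i\psi}=\ell\,\Xi(0,c)$, with $C>0$, and eliminate the $\zeta_k$. Every train that stays near the homoclinic orbit then satisfies
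$$e^{-\gamma\Delta_{k+1}}\big[1+O(e^{-\nu\Delta_{k+1}})\big]=D(c)+Ce^{-\sigma\Delta_k}\big[\cos(\omega\Delta_k+\psi)+O(e^{-\nu\Delta_k}+e^{-\nu\Delta_{k-1}})\big].\tag{6.3}$$
This is the timing map of [2] in its form for large separations. The error constants are independent of $k$, of the train and of $c$, and there is no restriction on $\delta$.

**6.2 The offset.** In [2] the offset is proportional to $c-c_0$, which requires a certain integral to be nonzero. The shooting argument supplies a substitute for this condition.

For $c$ near $c_0$, the unstable orbit follows the pulse back to the origin. If $D=0$, then $T=\infty$. If $D<0$, the orbit leaves along the negative branch of the unstable manifold, where $y<0$, so the parameters lie in $\mathcal A$. If $D>0$, it repeats the pulse and reaches $u=2/3$ with $y>0$, so they do not.

Near $c_0$, then, $\mathcal A$ is given by $D<0$. By (5.2), $D\ge0$ to the left of $c_0$, and $D$ takes negative values arbitrarily close on the right. The invariant manifolds are analytic in $c$, so $D$ is a nonvanishing smooth multiple of an analytic function. Hence
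$$D(c)=K(c)\,(c_0-c)^m,\qquad K>0,\quad m\ \text{odd}.\tag{6.4}$$
In particular, *every sufficiently small offset in (6.3), of either sign, occurs in equation (1.1).*

**7. Invariant sets and the incompressible limit.**

**7.1 The Hénon map.** Let $0\le\mu\le1/\sqrt6$, so that $\sigma<\gamma$. We magnify the map near its turning points. This was done formally in [2] and is a standard device of homoclinic theory [8]; for conservative loops see [5]. We check that (6.4) is enough to carry it out.

Put $Y=\operatorname{Im}(\ell\zeta)$, and label each returning point of the section by $Y$ and its return time $\Delta$. By (6.2), the exact return map $(\Delta,Y)\mapsto(\bar\Delta,\bar Y)$ is given by
$$e^{-\gamma\bar\Delta}[1+O(e^{-\nu\bar\Delta})]-D+i\bar Y=\mathcal F\equiv Ce^{-\sigma\Delta}\big[e^{i(\omega\Delta+\psi)}+E(\Delta,Y,c)\big].\tag{7.1}$$
The function $E$ and its derivatives in $\Delta$ tend to zero as $\Delta\to\infty$, $Y\to0$ and $c\to c_0$. Its other derivatives are bounded, apart from a factor $\Delta$ for each differentiation in $c$.

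We seek fixed points at which $\partial_\Delta\operatorname{Re}\mathcal F=0$. Near the $j$th root of $\tan(\omega\Delta+\psi)=-\sigma/\omega$, for large $j$, the implicit function theorem solves this condition and $Y=\operatorname{Im}\mathcal F$ continuously in $c$. The real part of (7.1) then equates $D(c)$ to a quantity of exact order $e^{-\sigma\Delta}$. By (6.4) there is a solution $(L_j,Y_j,c_j)$, with period $L_j\to\infty$ and with $|c_j-c_0|^m$ of exact order $e^{-\sigma L_j}$.

Evaluate the rates at $c_j$, set $\varepsilon=e^{(\sigma-\gamma)L_j}$, and write
$$\Delta=L_j+\varepsilon X,\qquad Y=Y_j+\varepsilon e^{-\sigma L_j}Q,\qquad c=c_j+\varepsilon^2(c_j-c_0)\Lambda.$$
Then $D(c)-D(c_j)=m\varepsilon^2D(c_j)[\Lambda+o(1)]$. Expand (7.1) about the fixed point, and divide its real and imaginary parts by $\varepsilon^2e^{-\sigma L_j}$ and $\varepsilon e^{-\sigma L_j}$. The remaining dependence on $c$ contributes $O(L_j|c_j-c_0|)$, which tends to zero. We find
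$$-\gamma\bar X=k_0\Lambda+k_1X^2+k_2e^{-\mu L_j}Q+o(1),\qquad\bar Q=k_3X+o(1).$$
The $k_i$ are bounded, and $k_0,k_1,k_3$ are bounded away from zero.

Linear rescalings of $X$, $Q$ and $\Lambda$ normalize all the coefficients but that of $Q$, which is fixed by the Jacobian. The flow has divergence $-\mu$, so the return map multiplies flux through the section by $e^{-\mu\Delta}$. Its Jacobian in the magnified region is therefore $e^{-\mu L_j}[1+o(1)]$, and we arrive at
$$\bar X=\Lambda-X^2-e^{-\mu L_j}Q+o(1),\qquad\bar Q=X+o(1).\tag{7.2}$$
As $j\to\infty$, the errors tend to zero on bounded sets of $(X,Q,\Lambda)$, with any prescribed number of derivatives.

**7.2 Attractors and elliptic trains.** Let $\mu>0$. For $\Lambda$ near $2$, divide $X$ by $\Lambda$ and multiply $Q$ by a factor that tends slowly to zero with $j$. Then (7.2) converges to the family $(X,Q)\mapsto(1-\Lambda X^2,0)$.

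By the theorem of Mora and Viana [12], in the form given in [17], a smooth family of plane diffeomorphisms sufficiently close to this one has a strange attractor for a set of $\Lambda$ of positive measure. The attractor has a dense orbit with a positive Lyapunov exponent, and its basin has nonempty interior. Hence *for each $0<\mu\le1/\sqrt6$, equation (1.1) has a strange attractor made of pulse trains for a set of $c$ of positive measure in every neighborhood of $c_0$.*

At $\mu=0$, (7.2) instead gives
$$X_{k+1}+X_{k-1}=\Lambda-X_k^2+o(1)\tag{7.3}$$
for the magnified spacings. This is the area-preserving map that the expansion in [2] could not produce. The limiting map has an elliptic fixed point for $-1<\Lambda<3$. The multipliers of a periodic train have product exactly one, so there are intervals of $c$, accumulating at $c_0$, with elliptic periodic trains.

**8. Conclusions.** The pulse on which the timing map is built exists at every dispersion $\mu\ge0$. The shooting argument that finds it also shows that the offset changes sign, which is all that section 7 needs in place of transversality. The chaotic trains are thus established for equation (1.1) itself, on an explicit interval of $\mu$.

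We have not proved that $c_0$ is unique, or that $m=1$ in (6.4). The bound $1/\sqrt6$ comes from our estimates, and the computations of [2] give $\delta<1$ at $\mu=1/\sqrt2$ as well. The cubic equation of [2] is not covered, since (2.8) and the single sign change of $y$ depend on the quadratic nonlinearity.

**Appendix A. An ascent that ends in an inflection.** Suppose that $u'>0$ before $t'$, and that $u=\xi\le1$ and $u'=u''=0$ at $t'$. Put $\phi=p^{3/2}$, regarded as a function of $u$. By (2.5),
$$G(\xi)=\int_{-\infty}^{t'}(bu'^2-u''^2)\,dt=\int_0^\xi\big(b\phi^{2/3}-\tfrac49\phi_u^2\big)\,du.\tag{A.1}$$
The last functional is concave on nonnegative functions that vanish at both ends.

Consider the motion from $0$ to $\xi$ with speed
$$\bar p=\frac{\xi\sqrt b}{2\pi}\big(1-\cos\sqrt b\,t\big),\qquad0\le t\le2\pi/\sqrt b.$$
For $\bar\phi=\bar p^{3/2}$, the derivative $\bar\phi_u=3\,d\sqrt{\bar p}/dt$ is bounded, and $\bar\phi_{uu}=-\frac34b\,\bar\phi^{-1/3}$ is integrable. This is the Euler–Lagrange equation of (A.1). By concavity $\bar\phi$ is a maximizer, and the maximum is $b^{3/2}\xi^2/(2\pi)$. Therefore
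$$3-2\xi\le3b^{3/2}/\pi.$$
For $b\le3/2$ this gives $\xi>0.62$. Since $(3-2\xi)^2-12g(\xi)=(4\xi-3)^2\ge0$, it also gives $g(\xi)\le3b^3/(4\pi^2)$. Finally $3/(4\pi^2)<0.076<(0.276)^2$, which proves (5.1).

**Appendix B. The arithmetic of section 4.** We give the values for the first row of Table 1, with those for the second in parentheses.

At $w_+^2=\alpha$ we have $R<1.126$ $(1.080)$. The right side of the first inequality in (4.4) then exceeds $0.6004$ $(0.6107)$, which is greater than $\alpha$. That of the second exceeds $0.034$ $(0.117)$, which is greater than $\beta$.

In (4.6), the first three terms sum to at least $0.1632$ $(0.2339)$, and the fraction is less than $0.1413$ $(0.2266)$.

In (4.7), the numerator exceeds $1.108$ $(1.824)$. By (3.6), the denominator is less than $1.339$ $(1.513)$.
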